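\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Min}{\mathrm{Min}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}

\title{Homomorphisms from free-of-infinity Artin groups\\ to two-dimensional Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the homomorphisms from an Artin group over a complete graph, with arbitrary labels, to an arbitrary two-dimensional Artin group, provided that the image is neither abelian nor contained in a dihedral Artin subgroup. Up to conjugation and inversion, the standard generators are sent into one of finitely many explicit finite sets. This extends a theorem of Blufstein, Martin and Vaskou, in which both graphs are complete and all labels are at least $4$. As an application, every two-dimensional Artin group over a complete graph with at least three vertices is hopfian and co-hopfian, and we give generators of its automorphism group.
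\end{abstract}

\section{Introduction}

\paragraph{Motivation.} Let $\Gamma$ be a \textbf{presentation graph}, that is, a finite simplicial graph whose edges $\{s,t\}$ carry integer labels $m_{st}\ge2$. Write $\Pi(x,y;k)$ for the word $xyx\cdots$ of length $k$. The \textbf{Artin group} $A_\Gamma$ is generated by $V(\Gamma)$, with one relation $\Pi(s,t;m_{st})=\Pi(t,s;m_{st})$ for each edge. Its \textbf{rank} is $|V(\Gamma)|$. It is \textbf{free-of-infinity} if $\Gamma$ is complete, and \textbf{dihedral} if $\Gamma$ is an edge. It is \textbf{two-dimensional} if the labels $p,q,r$ of each triangle satisfy $\frac1p+\frac1q+\frac1r\le1$. This last class contains the groups of \textbf{large type} (all labels at least $3$) and of \textbf{XL type} (all labels at least $4$).

\medskip
\textit{Homomorphisms.} Blufstein, Martin and Vaskou \cite[Theorem 1.1]{BMV} described the homomorphisms between free-of-infinity Artin groups of XL type whose image is neither cyclic nor contained in a virtual direct product. Up to a conjugation and an inversion, such a map sends standard generators to standard generators on any minimal subgraph that generates the image. They showed by two examples that this fails once the target has a label $3$ or a label $2$. Our aim is to find all the homomorphisms that these labels create.

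\medskip
\textit{Automorphisms and the Hopf properties.} Automorphism groups have been computed for many large-type Artin groups \cite{Crisp,VasAut,HOV,BMV}, and Mangioni and Sisto \cite{MS} proved the Hopf property for a broad family of them. For some affine types there are results obtained through mapping class groups \cite{CC,BM,PS}. Embeddings of Artin groups over cycles into two-dimensional Artin groups are studied in \cite{Sar}.

\paragraph{Statement of results.} For elements $x,y$ of a group, let $\mu(x,y)$ be the least $k\ge1$ with $\Pi(x,y;k)=\Pi(y,x;k)$, or $\infty$ if there is none. The relation of length $k$ says that the $k$-th power of the move $(x,y)\mapsto(y,y^{-1}xy)$ fixes $(x,y)$. It therefore holds exactly when $\mu(x,y)$ is finite and divides $k$.

Call a subgroup of $A_\Gamma$ \textbf{elementary} if it is abelian, or lies in a subgroup isomorphic to a dihedral Artin group. A homomorphism is elementary if its image is. A \textbf{$(p,q,n)$-triangle} of $\Gamma$ is a triple of vertices $s,t,r$ with $m_{st}=p$, $m_{tr}=q$ and $m_{sr}=n$.

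\begin{theorem}\label{thm:main}
Let $\Lambda$ be a complete presentation graph, let $A_\Gamma$ be two-dimensional, and let $f:A_\Lambda\to A_\Gamma$ be a non-elementary homomorphism. Then there are $g\in A_\Gamma$, $\varepsilon=\pm1$ and a map $\iota:V(\Lambda)\to Z\cup\{1\}$ such that
\[f(v)=g\,\iota(v)^\varepsilon g^{-1}\qquad\text{for all }v\in V(\Lambda),\]
where $Z$ is one of the following sets.
\begin{enumerate}
\item[(1)] $\{a^p\mid a\in V(\Gamma),\ 1\le p\le3\}$.
\item[(2)] For a $(3,k,2)$-triangle, $\{a^p\mid a\in\{s,t,e,r,r'\},\ 1\le p\le3\}$, where $e=tst^{-1}$. Here $r'$ is either omitted, or is a fourth vertex of $\Gamma$ joined to $s,t,r$ with $m_{tr'}=2$.
\item[(3)] For a $(3,3,3)$-triangle, $\{s,t,y\}$, where $y=(stsr)^{-1}$.
\item[(4)] For a $(4,4,2)$-triangle, $\{s,t,y\}$, where $y=(tstr)^{-1}$.
\item[(5)] For a $(3,6,2)$-triangle, one of
\[\{t,r,y_1,y_2,y_1y_2\},\qquad\{t,e,r,y_1\},\qquad\{s,e,u,y_3\},\]
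where $e=tst^{-1}$, $u=(tr)^{-1}r(tr)$, $y_1=(trtrts)^{-1}$, $y_2=(rtrts)^{-2}$ and $y_3=(tsr)^{-2}$.
\end{enumerate}
Conversely, a map $\iota$ defines a homomorphism if and only if $\mu(\iota(v),\iota(w))$ divides $m_{vw}$ for all $v\ne w$. The values of $\mu$ on distinct elements of $Z$ are as follows.
\begin{itemize}
\item Put $m_{se}=m_{te}=3$, $m_{er}=m_{tr}$, $m_{er'}=m_{sr'}$ and $m_{su}=m_{eu}=6$, and put $m_{ab}=\infty$ for vertices not joined in $\Gamma$. For $a,b\in V(\Gamma)\cup\{e,u\}$ we have
\[\mu(a^p,b^q)=\begin{cases}2&\text{if }a=b\text{ or }m_{ab}=2,\\ m_{ab}&\text{if }p=q=1,\\ 2pq&\text{if }m_{ab}=3\text{ and }pq\in\{2,3\},\\ \infty&\text{otherwise.}\end{cases}\]
\item The pair $\{y,s\}$ in (4) commutes, as do $\{y_1,r\}$, $\{y_2,t\}$, $\{y_3,u\}$ and any two of $y_1,y_2,y_1y_2$. Every other pair involving $y$, some $y_i$ or $y_1y_2$ has $\mu=4$.
\end{itemize}
\end{theorem}

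The two examples of \cite{BMV} belong to (1) and (2). In (3)--(5), a standard generator may be sent to an element acting hyperbolically on the Deligne complex. For instance, (5) contains epimorphisms from the Artin groups of the $(2,4,6)$- and $(4,4,6)$-triangles onto that of the $(3,6,2)$-triangle.

\begin{corollary}\label{cor:large}
Let $\Lambda$ be complete and let $A_\Gamma$ be two-dimensional. There are only finitely many conjugacy classes of non-elementary homomorphisms $A_\Lambda\to A_\Gamma$. If $A_\Gamma$ is of large type, only (1) and (3) occur. If $\Gamma$ has no label $3$ and no $(4,4,2)$-triangle, then $\iota$ takes its values in $V(\Gamma)\cup\{1\}$.
\end{corollary}

The last statement contains \cite[Theorem 1.1]{BMV}. It requires nothing of the labels of $\Lambda$, and $\Gamma$ need not be complete. The consequences drawn in \cite{BMV} also extend.

\begin{corollary}\label{cor:rank}
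Let $f:A_\Lambda\to A_\Gamma$ be a homomorphism between two-dimensional free-of-infinity Artin groups of rank at least $3$. If $f$ is injective then $|V(\Lambda)|\le|V(\Gamma)|$, and if $f$ is surjective then $|V(\Lambda)|\ge|V(\Gamma)|$.
\end{corollary}

\begin{corollary}\label{cor:hopf}
A two-dimensional free-of-infinity Artin group $A_\Gamma$ of rank at least $3$ is hopfian and co-hopfian. The group $\Aut(A_\Gamma)$ is generated by conjugations, graph automorphisms and the global inversion, together with the map $(s,t,r)\mapsto(s,t,(tstr)^{-1})$ when $\Gamma$ is a $(4,4,2)$-triangle.
\end{corollary}

In large type the description of $\Aut(A_\Gamma)$ is due to Vaskou \cite{VasAut}, and for the $(4,4,2)$-triangle it is due to Charney and Crisp \cite{CC}.

\paragraph{Strategy of the proofs and structure of the paper.} As in \cite{BMV}, we study the action on the Deligne complex, recalled in Section~\ref{sec:background}. We keep track of how adjacent chambers differ by means of arrows, as Vaskou does in large type \cite{VasIso,VasAut}.

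\medskip
\textit{Step 1.} In Section~\ref{sec:image} we show that either all the standard generators are sent to powers of conjugates of standard generators, or we are in one of the cases (3)--(5). The acylindrical action used in \cite{BMV} requires hyperbolic type, so we work with flats instead. Our description of periodic flats overlaps with that of Martin and Przytycki \cite{MPab}, and for a $(3,3,3)$-triangle the dihedral subgroups that appear are the exotic ones of \cite{VasIso}. The relations of length $4$ in (3)--(5) are instances of the Bernstein relations in affine braid groups \cite{Lus}.

\medskip
\textit{Step 2.} In Section~\ref{sec:trees} we list the triangles of standard trees that can occur. In large type such a triangle lies in one chamber \cite{VasAut}; in general there are four shapes. We use the Gauss--Bonnet formula with all labels truncated at $6$, together with a discrete Poincar\'e--Hopf count in the spirit of \cite{Glass}. We then pass from triangles to arbitrary families of trees.

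\medskip
Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Corollaries~\ref{cor:rank} and~\ref{cor:hopf} in Section~\ref{sec:hopf}.

\paragraph{Generalisations and necessity of the hypotheses.} We do not classify the elementary homomorphisms, and we do not decide in general which maps in Theorem~\ref{thm:main} are injective. The finiteness in Corollary~\ref{cor:large} needs each of the three hypotheses.

\begin{example}
Let $\Gamma$ be a large-type triangle on $s,t,r$, and let $z$ generate the centre of $\langle s,t\rangle$.
\begin{itemize}
\item Let $\Lambda$ be the double of $\Gamma$ along $\{s,t\}$. Sending the second copy of $r$ to $z^nrz^{-n}$ gives infinitely many pairwise non-conjugate retractions $A_\Lambda\to A_\Gamma$.
\item The maps $v\mapsto(v,n)$ from $A_\Gamma$ to the three-dimensional Artin group $A_\Gamma\times\Z$ are non-elementary and pairwise non-conjugate.
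\item If $m_{st}=4$, then for every $x\in\langle s,t\rangle$ the elements $x$ and $x^{-1}st$ satisfy the relation of length $4$. This gives infinitely many classes of elementary homomorphisms.
\end{itemize}
\end{example}

\section{Background on Artin groups}\label{sec:background}

From now on $A_\Gamma$ is two-dimensional and $S=V(\Gamma)$. Note that a triangle of $\Gamma$ has at most one label $2$. We say that $x$ and $y$ are \textbf{linked} if $\mu(x,y)<\infty$, or equivalently if $(xy)^k=(yx)^k$ for some $k\ge1$. The element $(xy)^k$ then commutes with $x$ and $y$. Being linked is unaffected by central factors, and by inverting both elements. In a direct product of free groups roots are unique, so linked elements commute. We write $C(x)$ for the centraliser of $x$.

\subsection{The Deligne complex and its standard trees}

For $U\subseteq S$, the subgroup $A_U=\langle U\rangle$ is the Artin group of the subgraph induced by $U$, and $A_U\cap A_{U'}=A_{U\cap U'}$ \cite{vdL}.

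The \textbf{Deligne complex} $D$ is the realisation of the poset of cosets $\{g\}$, $g\langle s\rangle$ and $gA_{st}$, where $\{s,t\}$ ranges over the edges of $\Gamma$. These are its vertices of \textbf{type} $0$, $1$ and $2$, and $m_{st}$ is the \textbf{label} of $gA_{st}$. The star $K$ of $\{1\}$ is a fundamental domain, and its translates are the \textbf{chambers}. Give each triangle the Euclidean metric with angle $\pi/2$ at $g\langle s\rangle$, angle $\pi/2m_{st}$ at $gA_{st}$, and length $1$ between $\{g\}$ and $g\langle s\rangle$. Then $D$ is CAT(0), and $A_\Gamma$ is torsion-free \cite{CD}. We use standard facts about CAT(0) spaces from \cite{BH}.

A \textbf{reflection} is a conjugate of a standard generator.

\begin{lemma}[{\cite[Lemma 8]{Crisp}, \cite[Section 4]{MPac}}]\label{lem:fix}
A non-trivial element of $A_\Gamma$ is hyperbolic on $D$, or fixes a single point, which is a type $2$ vertex, or is a power of a reflection $a$. In the last case its fixed set is a convex tree $T_a$ in the $1$-skeleton that depends only on $a$, and its centraliser is the product of $\langle a\rangle$ and a free group. Two distinct trees $T_a,T_b$ share at most one point, which is a type $2$ vertex.
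\end{lemma}

The trees $T_a$ are the \textbf{standard trees}. Two reflections $a,b$ are \textbf{adjacent} if the pair $\{a,b\}$ is conjugate to an edge of $\Gamma$. We then write $v_{ab}=T_a\cap T_b$, and $m_{ab}$ for the label of this vertex.

\subsection{Dihedral Artin groups}

Let $m=m_{st}\ge3$, $\Delta=\Pi(s,t;m)$ and $\lambda=2\cos(\pi/m)$. We use the classical representation
\[s\mapsto\begin{pmatrix}1&\lambda\\0&1\end{pmatrix},\qquad t\mapsto\begin{pmatrix}1&0\\-\lambda&1\end{pmatrix}\]
of $A_{st}$ in $\mathrm{PSL}_2(\R)$. Its kernel is the centre, and its image has index at most $2$ in a Hecke group. In particular, non-central elements have abelian centralisers.

The group preserves a tiling of the hyperbolic plane by regular ideal $m$-gons, dual to the tree of \cite{Bes}. Let $\F$ be its $1$-skeleton. The vertices of $\F$ correspond to the reflections of $A_{st}$, and each reflection shifts the edges at its vertex by one step. The edges of $\F$ correspond to adjacent pairs, and the edge $\{s,t\}$ has stabiliser $\langle\Delta\rangle$.

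\begin{lemma}\label{lem:powers}
Let $a\ne b$ be reflections of $A_{st}$ and let $p,q\ne0$. Then $a^p$ and $b^q$ are linked if and only if $a,b$ are adjacent and either $pq=1$, or $m=3$ and $pq\in\{2,3\}$. In these cases $\mu(a^p,b^q)$ equals $m$ and $2pq$ respectively.
\end{lemma}

\begin{proof}
Non-adjacent reflections generate a free group of rank $2$ \cite[Lemma 2.15]{BMV}, so we may assume that $\{a,b\}=\{s,t\}$. If $(s^pt^q)^k$ commutes with $s^p$ and $t^q$, then it is central. So $s^pt^q$ is elliptic in $\mathrm{PSL}_2(\R)$, which gives $|2-pq\lambda^2|<2$. This is the stated condition. Conversely, for $m=3$ the elements $(s^2t)^2$ and $(s^3t)^3$ are central. The values of $\mu$ follow, since $s^p$ and $t$ neither commute nor are conjugate when $p>1$.
\end{proof}

The link of the vertex $A_{st}$ of $D$ is the graph $L$ with vertices $g\langle s\rangle$ and $g\langle t\rangle$, and with one edge of length $\pi/m$ for each $g\in A_{st}$. A path in $L$ passing from the edge $g$ to the edge $gs^k$ or $gt^k$ has \textbf{turning number} $k$ there. The map $g\langle s\rangle\mapsto gsg^{-1}$, $g\langle t\rangle\mapsto gtg^{-1}$ is a regular covering $L\to\F$, with deck group $\langle\Delta\rangle$ acting on the right. The fibre over $a$ is the set of \textbf{directions} of $T_a$.

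\begin{lemma}\label{lem:link}
Let $\gamma$ be a path without backtracking in $L$ with $n\ge1$ edges.
\begin{enumerate}
\item[(a)] Suppose that $\gamma$ joins directions of one standard tree. Then $n\ge m$, and $n$ is even if $m$ is. The paths of this kind with $n=m$ are exactly those with $m-1$ turning numbers, all equal to $1$ or all equal to $-1$. If $n=m+1$ then $m=3$. If $m<n\le m+2$, then $m$ consecutive turning numbers have the same sign.
\item[(b)] Suppose that $\gamma$ is a cycle. Then $n\ge2m$ is even. If $n=2m$, the turning numbers are cyclically $k,1,\dots,1,-k,-1,\dots,-1$, with $\pm k$ at opposite vertices. If $n=2m+2$, then $m$ consecutive turning numbers have the same sign.
\item[(c)] If $\gamma$ joins directions of $T_a$ and $T_b$, with $a,b$ adjacent, then $n=1$ or $n\ge m-1$. If $n=m-1$, the turning numbers all equal $1$ or all equal $-1$.
\item[(d)] If two directions of $T_a$ are $m$ edges apart, then any third one is at least $2m-2$ edges away from one of them.
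\end{enumerate}
\end{lemma}

\begin{proof}
Going once round a polygon of $\F$ has all turning numbers equal to some $\eta=\pm1$, and has monodromy $\Delta^\eta$. So an embedded cycle of $\F$ enclosing $j$ polygons has length $j(m-2)+2$, monodromy $\Delta^{\pm j}$, and turning numbers of constant sign.

(a) The image of $\gamma$ is a loop, and it contains an embedded cycle. If $n\le m+2$, the loop is either embedded, or is a polygon preceded and followed by one edge. In the latter case the turning numbers are $k,\eta,\dots,\eta,\eta-k$, and one of $k$ and $\eta-k$ has the sign of $\eta$. The graph $\F$ is bipartite when $m$ is even.

(b) The image of $\gamma$ has trivial monodromy, so it is not embedded. It thus splits at a vertex into two loops as in (a). If $n=2m$, these are oppositely oriented polygons, and the two turns between them are opposite. If $n=2m+2$, apply (a) to the longer loop.

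(c) If $n>1$, the image of $\gamma$ together with the edge $\{a,b\}$ contains an embedded cycle.

(d) The first two directions differ by $\Delta^{\pm1}$, so the third differs from one of them by $\Delta^j$ with $|j|\ge2$. A loop with this monodromy contains either two embedded cycles, or one that encloses at least two polygons.
\end{proof}

When $m=2$, the graph $L$ is complete bipartite, and its two parts are the directions of $T_s$ and of $T_t$. A $4$-cycle then has turning numbers $k,l,-k,-l$.

\subsection{Tiles and arrows}

A \textbf{tiled surface} is a triangulated disc or plane $\Omega$ with a simplicial map to $D$ which is injective on the union of any two adjacent triangles, and which has no type $0$ vertex on its boundary. The links of $\Omega$ immerse into those of $D$, so the pulled-back metric is CAT(0).

The star of a type $0$ vertex is a \textbf{tile}. It maps into one chamber. We view it as a polygon whose \textbf{vertices} are its type $2$ vertices, with angle $\pi/m$ at a vertex of label $m$. Its \textbf{edges} have midpoints of the form $g\langle s\rangle$, and we call $s$ the \textbf{type} of such an edge. The types of the edges of a tile form a cycle without backtracking in $\Gamma$.

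A vertex is \textbf{regular} if its total angle is $2\pi$ in the interior, or $\pi$ on the boundary. In the surfaces we consider, all type $1$ vertices turn out to be regular, so that tiles meet edge to edge. Two tiles sharing an edge of type $s$ then lie in chambers $gK$ and $gs^kK$ with $k>0$. We draw an \textbf{arrow} across the edge from the first tile to the second, and give the edge \textbf{weight} $k$. A curve crosses the edge with \textbf{sign} $+$ if it follows the arrow, and with sign $-$ otherwise. Around a vertex, the signed weights are the turning numbers of a path in the link.

A \textbf{line} is a maximal path of interior edges that runs straight through regular vertices. Lines are geodesics, both in $\Omega$ and in $D$. Lemma~\ref{lem:link} has the following consequences.
\begin{enumerate}
\item[(A1)] The weight and the direction of the arrows are constant along a line. Around a regular interior vertex the sign changes exactly twice, in two opposite tiles. These are the \textbf{source} and the \textbf{sink} at that vertex.
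\item[(A2)] Consider an edge path with angle $\pi$ on a given side at each of its inner vertices. It lies in a standard tree if and only if, at each such vertex of label at least $3$, the edges on that side have weight $1$ and their arrows point the same way along the path.
\item[(A3)] A line of weight at least $2$ lies in a standard tree.
\end{enumerate}

\section{The image of a standard generator}\label{sec:image}

The aim of this section is the following result.

\begin{proposition}\label{prop:image}
Let $X$ be a set of pairwise linked non-trivial elements that generates a non-elementary subgroup. Let $R$ be the set of reflections having a power in $X$. Then the elements of $R$ are pairwise adjacent. Moreover, either $X$ consists of powers of reflections, or, after conjugating $X$ and possibly inverting all its elements, $X$ lies in one of the sets (3)--(5) of Theorem~\ref{thm:main}.
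\end{proposition}

\subsection{Flats and bands}

A \textbf{flat} is a convex subset of $D$ isometric to the Euclidean plane. It is a tiled surface whose vertices are regular, and whose tiles have the angle sums of Euclidean polygons. Adjacent tiles share two angles, and adjacent triangular tiles have the same three types. So either all the tiles are rectangles, or the flat is \textbf{triangular}: it is the Coxeter tiling of a $(3,3,3)$-, $(4,4,2)$- or $(3,6,2)$-triangle of $\Gamma$.

In a triangular flat, let $m_0$ be the largest label, and call the vertices of label $m_0$ \textbf{special}. The lines have $m_0$ directions, all of which occur at every special vertex. Every line contains a special vertex, and two lines at angle $\pi/m_0$ meet at a special vertex.

\begin{lemma}\label{lem:flat}
Let $F$ be a triangular flat.
\begin{enumerate}
\item[(1)] If a bi-infinite geodesic not contained in $F$ is parallel to a geodesic of $F$, then it is parallel to a line of $F$ that lies in a standard tree.
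\item[(2)] Let $\ell$ be an oriented line such that the arrows on all lines crossing $\ell$ point forward along $\ell$. Suppose that a line $\ell'$ crossing $\ell$ lies in a standard tree. Then $\ell'$ can be oriented to make an angle $\pi/m_0$ with $\ell$. Every line parallel to $\ell$ then has weight $1$, and its arrows point forward along $\ell'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the product decomposition of parallel sets, some flat strip in the given direction meets $F$ exactly along a geodesic $\ell$. The complex $D$ is locally a surface inside triangles and along edges joining types $0$ and $2$, so $\ell$ avoids these. Also, $\ell$ cannot cross the centre of a triangular tile along two edges leading to type $1$ vertices, as these make an angle less than $\pi$. So $\ell$ is a line.

At each vertex of $\ell$, its two directions are joined by three paths of length $\pi$ in the link. Two of them form a cycle whose turning number at these directions has absolute value at least $2$. By Lemma~\ref{lem:link}(a,b), the two directions belong to one standard tree.

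(2) Take a special vertex on $\ell'$. By hypothesis, the sink there is bounded by the forward half-line parallel to $\ell$. By (A2) it is also bounded by $\ell'$. This gives the angle. Hence $\ell'$ meets every line parallel to $\ell$ at a special vertex, and (A2) gives the rest.
\end{proof}

\begin{definition}
A \textbf{band} is a strip $\B$ between two consecutive parallel lines of a triangular flat, such that all the lines crossing $\B$ have weight $1$ and their arrows point the same way along $\B$. We call this way \textbf{forward}.
\end{definition}

By (A2), the boundary lines of $\B$ lie in standard trees $T_a$ and $T_b$. Each type-preserving isometry of $\B$ that preserves the forward direction also preserves arrows and weights, so it is induced by a unique element of $A_\Gamma$. These elements form an infinite cyclic group $H$, generated by a translation or by a glide reflection. Let $\zeta\in H$ be the shortest forward translation. We call $C(\zeta)$ a \textbf{band group}.

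\begin{lemma}\label{lem:band}
The union $M$ of the geodesics parallel to $\B$ is $\R\times Y$, where $Y$ is a simplicial tree whose edges correspond to the $C(\zeta)$-translates of $\B$. The edges at a vertex of $Y$ are permuted simply transitively by the reflection fixing the corresponding line. Every element that preserves $M$ and its forward direction lies in $C(\zeta)$. Finally, one of the following holds:
\begin{itemize}
\item $H=\langle\zeta\rangle$ and $C(\zeta)$ is the product of $\Z$ and a free group;
\item $H=\langle\sigma\rangle$ with $\sigma^2=\zeta$, and $C(\zeta)$ is a dihedral Artin group with label $4$, standard generators $a^{-1}$ and $a\sigma$, and centre $\langle\zeta\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The element $\zeta$ preserves $T_a$ and $T_b$, so it is central in $G=\langle H,a,b\rangle$. Hence $G\B$ is a subcomplex contained in $M=\R\times Y$.

Each geodesic in the interior of $\B$ contains a point at which $D$ is locally a surface. The triangles of $D$ along an edge of $T_a$ form a single $\langle a\rangle$-orbit, and similarly for $b$. So the image of $G\B$ in $Y$ is open as well as closed. Thus $M=G\B$, and $Y$ has the stated local structure. Being CAT(0), it is a tree.

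An element preserving $M$ and its forward direction sends $\B$ to a $G$-translate of $\B$, so it lies in $G$. In particular $G=C(\zeta)$. Bass--Serre theory gives $G/\langle\zeta\rangle=\langle a\rangle*\langle b\rangle$ if $H=\langle\zeta\rangle$. Otherwise it gives $G=\langle a,\sigma\mid a\sigma^2=\sigma^2a\rangle$, and this is the relation of length $4$ between $a^{-1}$ and $a\sigma$.
\end{proof}

In particular, if a hyperbolic element has an axis parallel to $\B$, then its centraliser lies in $C(\zeta)$. We call geodesics parallel to $\B$ \textbf{vertical}. If a power of a reflection $c$ lies in $C(\zeta)$, then $T_c$ contains an axis of $\zeta$, so $c$ is the reflection at a vertex of $Y$.

\begin{definition}
A triangular flat is \textbf{uniform} if all its weights are $1$ and all its arrows point along a vector $\xi$ parallel to no line. The two directions of lines that are closest to $\xi$ on either side are \textbf{simple}, and so are the lines in these directions.
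\end{definition}

Every Euclidean triangle of $\Gamma$ carries uniform flats. Indeed, with such arrows one reads a defining relation around each vertex of the Coxeter tiling, and the resulting map to $D$ is a local isometry.

Let $F$ be a uniform flat. By (A2), its simple lines are exactly those lying in standard trees, and the strips between consecutive simple lines are bands. The elements of $A_\Gamma$ that preserve $F$ preserve its sinks, so they act as translations. Conversely, every type-preserving translation of $F$ is induced by an element of $A_\Gamma$. The \textbf{coordinates} of a translation are the signed numbers of lines that it crosses in the two simple directions. By Lemma~\ref{lem:flat}(1), a translation $x$ in a non-simple direction has $\Min(x)=F$.

We record the translations with coordinates in $\{0,1\}^2$. Take $K$ to be the source at a special vertex. The translation is then the positive word read along a minimal gallery.

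\begin{center}
\begin{tabular}{c|c|c|l}
triangle & simple lines at $K$ & coordinates that occur & translations\\ \hline
$(3,3,3)$ & $T_s,\ T_t$ & $i\equiv j\pmod 3$ & $(1,1)$: $stsr$\\
$(4,4,2)$ & $T_t,\ T_s$ & $j$ even & $(1,0)$: $tstr$\\
$(3,6,2)$ & $T_t,\ T_r$ & all $(i,j)$ & $(1,0)$: $trtrts$, \ $(0,1)$: $(rtrts)^2$,\\
&&& $(1,1)$: their product
\end{tabular}
\end{center}

\subsection{Linked pairs}

\begin{lemma}\label{lem:pair}
Let $x,y$ be non-commuting elements with $z=(xy)^k=(yx)^k$. Then either $z$ fixes a single vertex $v$ and $x,y\in\Stab(v)$, or $z$ is a non-trivial element of the centre of a dihedral band group containing $x$ and $y$.
\end{lemma}

\begin{proof}
Since $A_\Gamma$ is torsion-free, $z\ne1$. By Lemma~\ref{lem:fix}, $z$ is not a power of a reflection, and we may assume that it is hyperbolic. Then $\Min(z)=\R\times Y$, where $Y$ is a real tree because $D$ has dimension $2$.

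The elements $xy$ and $yx$ have finite order on $Y$, and they translate $\R$ by the same amount. If they had a common fixed point in $Y$, then $(xy)^{-1}yx$ would fix a geodesic of $D$. It would then be a power of a reflection with exponent sum $0$, hence trivial. So their fixed sets are disjoint. Let $[p,p']$ be the bridge between these sets, with $p$ fixed by $xy$.

The element $h=(xy)(yx)$ is hyperbolic on $Y$, and its axis contains $[p',p]\cup[p,xy\,p']$. This axis gives a flat $F$ on which $\langle z,h\rangle$ acts cocompactly by translations. On the strip $\R\times[p',p]$, the element $xy$ agrees with a glide reflection $\gamma$ of $F$.

Suppose that $F$ is tiled by rectangles. Let $U$ and $U'$ be the sets of types of its lines in the two directions. Each element of $U$ is joined to each element of $U'$ by a label $2$, so $A_{U\cup U'}$ is a product of two free groups. After conjugating, every vertex of $F$ is a coset contained in $A_{U\cup U'}$. Both $xy$ and $yx$ send some point of $F$ into $F$, so they lie in $A_{U\cup U'}$. As roots are unique there, $xy=yx$, a contradiction. So $F$ is triangular.

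\medskip
\noindent\underline{Claim.} There is a vector $\xi\ne0$ having non-negative inner product with the normal of every line of $F$, normals being oriented by the arrows.

\medskip
The torus $F/\langle z,h\rangle$ has twice as many tiles as vertices. Each vertex has one source and one sink. A tile is a source or a sink at exactly one of its vertices, unless its three arrows all enter it or all leave it, in which case it is one at all three. Counting shows that no tile is of the latter kind.

Suppose that the normals of three lines positively span the plane. By (A1) the lines are not concurrent, so they bound a triangle whose arrows all enter or all leave. When a line cuts a polygon with this property, one of the two pieces inherits it. Repeated cutting thus gives a tile of the excluded kind. So no three normals positively span the plane. As there are at least three directions of lines, all the normals lie in a closed half-plane. This proves the claim.

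\medskip
The map $\gamma$ preserves types on a strip, so it lies in the Coxeter group of the tiling. Its axis is therefore parallel to a line $\ell$. The lines crossing $\ell$ cross the strip, so $\gamma$ preserves their arrows and weights. Hence their normals have non-negative inner product with both $\xi$ and $\gamma\xi$. The vector $\xi+\gamma\xi$ is parallel to $\ell$, and it is non-zero because these normals span the plane. So all these arrows point the same way along $\ell$.

If a line $\ell'$ crossing $\ell$ had weight at least $2$, then $\ell'$ and $\gamma\ell'$ would lie in standard trees by (A3). By Lemma~\ref{lem:flat}(2) they would force opposite arrows on $\ell$. So the strips parallel to $\ell$ are bands, and $z$ is a power of the corresponding $\zeta$. Thus $x,y\in C(\zeta)$, and this group is dihedral because $x$ and $y$ are linked and do not commute.
\end{proof}

\begin{lemma}\label{lem:leave}
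Let $G=C(\zeta)$ be a band group, and let $x\in G\setminus\langle\zeta\rangle$ be hyperbolic on $D$. If $x$ is linked with an element $x'\notin G$, then $x$ translates a uniform flat $F\subset M$ in a non-vertical direction.
\end{lemma}

\begin{proof}
If $x$ and $x'$ commute, put $z=x$. Otherwise, let $z$ generate the centre of the band group given by Lemma~\ref{lem:pair}. In both cases $z$ is hyperbolic and commutes with $x$ and $x'$. Its axes are not vertical, since $x'\notin G$.

Suppose that $x$ is elliptic on $Y$. Then $x$ has a vertical axis, so $z\in G$, and $z$ is hyperbolic on $Y$. The element $x$ commutes with $z$, so it fixes the axis of $z$ in $Y$ pointwise. This gives $x\in\langle\zeta\rangle$, a contradiction.

So $x$ has an axis in $Y$, and it translates the corresponding flat $F$, which is a union of bands. If a non-vertical line of $F$ lies in a standard tree, then $F$ is uniform by Lemma~\ref{lem:flat}(2). Suppose that none does. By Lemma~\ref{lem:flat}(1), $F$ is the whole parallel set of each of its non-vertical geodesics. In particular $\Min(x)=F$. An element commuting with $x$ then preserves $F$, its lines in standard trees and its arrows, so it lies in $G$. Hence $z\ne x$. But $z$ preserves $F$, so it has an axis in $F$, and by Lemma~\ref{lem:band} the parallel set of this axis is not a flat. This is a contradiction.
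\end{proof}

\begin{lemma}\label{lem:partner}
Let $G$ be a band group. Let $x\in G$ translate a uniform flat $F\subset M$, crossing $p\ne0$ vertical lines, counted with sign. Let $y\in G$ be either a power of a reflection or a non-vertical translation of a uniform flat in $M$, and suppose that $y$ does not commute with $x$. Then $x$ and $y$ are linked if and only if $p=\pm1$ and $y=a^{-p}$, where $a$ is a reflection fixing a vertical line of $F$. In that case $\mu(x,y)=4$.
\end{lemma}

\begin{proof}
Let $a$ fix a vertical line of $F$. The bands of $F$ on the two sides of this line are $\B$ and $a\B$. If $p=1$, then $a^{-1}x$ preserves $\B$, so its square is central in $G$. Thus $\mu(x,a^{-1})=4$. The case $p=-1$ follows by inverting.

Conversely, if $x$ and $y$ are linked then $G$ is dihedral. The standard generator $w=a\sigma$ sends $\B$ to $a\B$, and by induction it sends each band of $F$ to the next. So $x\in w^p\langle\zeta\rangle$. In the same way, modulo $\zeta$, the element $y$ is conjugate in $G$ to a power of $w$ or of $a$.

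Now apply Lemma~\ref{lem:powers} to the dihedral group $G$, whose two standard generators are not conjugate. Modulo $\zeta$, the pair $(x,y)$ is conjugate to $(w,a^{-1})$ or to $(w^{-1},a)$. The conjugating element preserves the axis of $w$ in $Y$, hence preserves $F$. The result follows.
\end{proof}

We also need to locate the intersection of two standard trees.

\begin{lemma}\label{lem:cross}
Let $N$ be either a uniform flat, or the set $M$ of a band with $m_0\ge4$. Let $a,b$ be adjacent reflections, and let $\ell_a\subset T_a$ and $\ell_b\subset T_b$ be simple lines of uniform flats contained in $N$. Then $\ell_a$ and $\ell_b$ meet at $v_{ab}$.
\end{lemma}

\begin{proof}
It is enough to show that $T_a$ leaves $\ell_a$ at an angle at least $\pi/2$ from $N$. The projection of $v_{ab}$ to $N$ then lies on $\ell_a$, and by symmetry on $\ell_b$, so it equals $v_{ab}$.

At a point $q\in\ell_a$, let $d_0,d_1$ be the directions of $\ell_a$, let $d$ be a third direction of $T_a$, and let $d'$ be a direction of $N$. We measure distances in the link. We have $|dd_0|+|dd_1|\ge2\pi$. We also have $|d'd_0|+|d'd_1|=\pi$, unless $N=M$, $\ell_a$ is not vertical and $q$ lies on the boundary of a band.

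In that remaining case $q$ is special, and $d_0,d_1$ are at distance $\pi/m_0$ from the two vertical directions. So $|d'd_0|+|d'd_1|\le\pi+2\pi/m_0$, while $|dd_0|+|dd_1|\ge3\pi-2\pi/m_0$ by Lemma~\ref{lem:link}(d). In both cases the triangle inequality gives $|dd'|\ge\pi/2$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:image}}

The set $X$ is not contained in a vertex stabiliser or in a band group, since otherwise it would generate an elementary subgroup.

If some $x\in X$ fixed a single vertex, then so would every element commuting with $x$ fix that vertex. By Lemma~\ref{lem:pair}, all of $X$ would fix it. So the elliptic elements of $X$ are powers of reflections.

Any two of them, say $x$ and $y$, have a common fixed point. This is clear if they commute. If they do not, the second case of Lemma~\ref{lem:pair} cannot occur, because translation along $\R$ is a homomorphism on the band group that kills $x$ and $y$ but not $z$. By Lemma~\ref{lem:powers}, the elements of $R$ are pairwise adjacent.

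From now on we assume that $X$ contains a hyperbolic element.

\medskip
\noindent\underline{Claim.} Each hyperbolic $x\in X$ fails to commute with some $y\in X$. Every such $y$ has the form $a^{\eta}$ with $a\in R$ and $\eta=\pm1$. Moreover, $T_a$ contains a simple line $\ell_a$ of a uniform flat translated by $x$, and $x$ crosses $-\eta$ lines parallel to $\ell_a$.

\medskip
Suppose that $x$ commutes with all of $X$, and choose non-commuting $y,y'\in X$. The element $z$ of Lemma~\ref{lem:pair} for $y,y'$ commutes with $x$, so it is hyperbolic. Then $x$ lies in a dihedral band group $G$ and centralises a non-abelian subgroup of it. So $x$ is central in $G$, and $X\subset G$, a contradiction.

Now let $y\in X$ not commute with $x$. By Lemma~\ref{lem:pair}, both lie in a band group, and neither is central in it. Some element of $X$ lies outside this group, so Lemma~\ref{lem:leave} applies to $x$, and also to $y$ if $y$ is hyperbolic. The claim then follows from Lemma~\ref{lem:partner}.

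\medskip
In particular, the hyperbolic elements of $X$ commute with each other. Consider the following condition.
\begin{enumerate}
\item[$(*)$] There is a uniform flat $F$ which is translated by every hyperbolic element of $X$, and which contains a simple line $\ell_a\subset T_a$ for every $a\in R$.
\end{enumerate}

Suppose that $(*)$ holds. By Lemma~\ref{lem:cross} the lines $\ell_a$ meet pairwise, so $|R|\le2$. If $|R|=1$, then $X$ lies in the band group of the direction of $\ell_a$. So there are two lines, and they meet at a special vertex.

The powers of reflections in $X$ all have the same exponent $\pm1$. For $m_0\ge4$ this follows from Lemma~\ref{lem:powers}. For $m_0=3$ we combine that lemma with the Claim, noting from the table that a hyperbolic element of $X$ has two non-zero coordinates. After inverting, the exponent is $1$. By Lemma~\ref{lem:partner}, the hyperbolic elements of $X$ have coordinates in $\{0,-1\}^2$. The table now shows that $X$ is conjugate into the set (3), the set (4), or the first set of (5).

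It remains to consider three cases.

\medskip
\textit{Case 1: some $x\in X$ translates a uniform flat $F$ in a non-simple direction.} Then $\Min(x)=F$, so $C(x)$ consists of translations of $F$. In particular it contains no non-trivial power of a reflection. The Claim gives $(*)$.

\medskip
Outside Case 1, the Claim shows that each hyperbolic element of $X$ has one coordinate $\pm1$ and one coordinate $0$. It is thus the element $\zeta^{\pm1}$ of a band, and $m_0\ge4$.

\medskip
\textit{Case 2: two such elements $x=\zeta^{\pm1}$ and $x'=\zeta'^{\pm1}$ have non-parallel axes.} Let $M$ and $M'$ be the corresponding unions of bands. As $x'\in C(\zeta)$, Lemma~\ref{lem:leave} gives a uniform flat $F\subset M\cap M'$, translated by $x$ and $x'$ in its two simple directions. The hyperbolic elements of $X$ commute with $xx'$, whose direction is not simple, so they translate $F$.

Let $a\in R$. If $a$ commutes with $x$ or with $x'$, then Lemma~\ref{lem:partner}, applied in $C(\zeta)$ or $C(\zeta')$, shows that $T_a$ contains a simple line of $F$.

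Suppose that $a$ commutes with neither. After conjugating, all the chambers of $M\cup M'$ lie in $A_{str}$, where $s,t,r$ is a $(4,4,2)$- or $(3,6,2)$-triangle. In $A_{str}$ one generator, respectively $t$ or $r$, is not conjugate to the other two. Of the two simple directions of a uniform flat, exactly one consists of lines of that type. By the Claim, $T_a$ contains a line at angle $\pi/m_0$ to the axes of $x$ in $M$, and a line at angle $\pi/m_0$ to the axes of $x'$ in $M'$. Exactly one of these two lines has the distinguished type. Then $a$ is conjugate in $A_{str}$ both to that generator and to another one, which is impossible. So $(*)$ holds.

\medskip
\textit{Case 3: all the hyperbolic elements of $X$ lie in $\{\zeta,\zeta^{-1}\}$.} By the signs in the Claim, only one of the two lies in $X$. After inverting, it is $\zeta^{-1}$.

For each $a\in R$, the tree $T_a$ contains a simple line $\ell_a$ of a uniform flat $F_a\subset M$. This line is vertical if $a$ commutes with $\zeta$, and we call it \textbf{slanted} otherwise. By Lemma~\ref{lem:cross} these lines meet pairwise, so at most one is vertical. A vertical line that meets a slanted $\ell_a$ lies in $F_a$. So $(*)$ holds if there is only one slanted line.

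Let $\ell_a$ and $\ell_b$ be slanted. If $v_{ab}$ were on the boundary of a band, fixed by a reflection $c$, then $a,b,c$ would form a triangle in the graph $\F$ of a label $m_0\ge4$. So $v_{ab}$ is interior to a band $\B$.

We now identify $\B$, using that $\zeta$ has a coordinate equal to $1$. For a $(4,4,2)$-triangle, the table shows that the vertical lines have types $s$ and $r$, and such bands have no interior vertex. For a $(3,6,2)$-triangle, lines of type $r$ cross only at special vertices, which lie on boundaries of bands, so they are not the slanted lines. Hence the triangle is $(3,6,2)$, the vertical lines have type $r$, and $v_{ab}$ has label $3$.

By Lemma~\ref{lem:flat}(2), the flats $F_a$ and $F_b$ induce opposite arrows on the boundary lines of $\B$. So they meet exactly in $\B$. A third slanted line would give three geodesics of $Y$ that pairwise share exactly one edge. They would have a common vertex, at which the edges are indexed by $\Z$ and each geodesic uses two consecutive ones. This is impossible. Thus $R$ consists of $a$, $b$, and possibly the reflection $c$ fixing one boundary line of $\B$. All the exponents are $1$, by the Claim and Lemma~\ref{lem:powers}.

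The third line through $v_{ab}$ is perpendicular to $\B$. One of its edges at $v_{ab}$ has type $s$ and ends on $\partial\B$ at a vertex of label $2$. The other has type $t$ and ends on $\partial\B$ at a vertex of label $6$. Choose the edge that ends on $\ell_c$, or either edge if there is no $c$.
\begin{itemize}
\item In the first case, conjugate so that its two tiles lie in $s^{-1}K$ and $K$. Then $\{a,b\}=\{t,s^{-1}ts\}=\{t,e\}$ and $c=r$. Reading along the band gives $\zeta=trtrts$.
\item In the second case, conjugate so that its two tiles lie in $K$ and $tK$. Then $\{a,b\}=\{s,e\}$. The first of the six tiles of $\B$ at the vertex of label $6$ lies in $r^{-1}t^{-1}K$, so $c=u$. Reading along the band gives $\zeta=(tsr)^2$.
\end{itemize}
These are the last two sets of (5). \qed

\section{Configurations of standard trees}\label{sec:trees}

Let $a,b,c$ be pairwise adjacent reflections with no common fixed point. The geodesics joining $v_{ab}$, $v_{bc}$ and $v_{ca}$ lie in $T_a$, $T_b$ and $T_c$, and they form an embedded loop. A reduced van Kampen diagram for this loop is a tiled disc, which we call a \textbf{diagram} of $\{a,b,c\}$.

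\begin{definition}
A \textbf{kite} is a tiled disc with three tiles. The first is a quadrilateral $ww_1v_0w_2$, whose edges $ww_1$, $w_1v_0$, $v_0w_2$ and $w_2w$ have types $s$, $r$, $r'$ and $t$, with $m_{st}=3$ and $m_{sr}=m_{tr'}=2$. The other two are triangles $v_1ww_1$ and $v_2ww_2$, with types $s,t,r$ and $s,t,r'$.
\end{definition}

A kite is a geodesic triangle with corners $v_0,v_1,v_2$. The four types span a complete subgraph of $\Gamma$. Hence $v_1$ and $v_2$ have labels at least $6$, and $v_0$ has label at least $3$.

\begin{proposition}\label{prop:triangle}
A diagram of $\{a,b,c\}$ is one of the following.
\begin{enumerate}
\item[(T1)] A single triangular tile.
\item[(T2)] Two tiles of a $(3,k,2)$-triangle, glued along an edge of type $s$.
\item[(T3)] A kite.
\item[(T4)] Eight tiles of a $(3,6,2)$-triangle, forming a Euclidean triangle with angles $\frac{2\pi}3,\frac\pi6,\frac\pi6$. The bisector of the obtuse angle is a single edge of type $t$, and the arrows along the longest side all point the same way. In this case $\{a,b,c\}$ is conjugate to $\{s,e,u\}$.
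\end{enumerate}
\end{proposition}

\subsection{Two counting formulas}

A \textbf{triangle diagram} is a tiled disc $\Omega$ bounded by three geodesic edge paths, its \textbf{sides}, which meet at three \textbf{corners}. It is \textbf{regular} if all its vertices other than the corners are regular.

Give each tile the \textbf{truncated angle} $\pi/\min(m,6)$ at a vertex of label $m$, and the angle $\pi$ at a type $1$ vertex. The \textbf{defect} of a tile with $n$ vertices is $(n-2)\pi$ minus the sum of the truncated angles at these vertices. The defect of an interior vertex is its total truncated angle minus $2\pi$. For a boundary vertex other than a corner, we subtract $\pi$ instead.

All defects are non-negative. For triangular tiles this holds because $\frac12+\frac13+\frac16=1$ and at most one label is $2$. The Gauss--Bonnet formula reads
\begin{equation}\label{eq:GB}
\sum\text{defects}+\sum\text{truncated angles at the corners}=\pi .
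\end{equation}
Each corner contributes at least $\pi/6$, so \emph{the total defect is at most $\pi/2$}. In particular all type $1$ vertices are regular, and tiles have at most five vertices. The quadrilateral of a kite has defect at least $\pi/3$.

For the second formula, walk round $\Omega$ just inside its boundary, and record the sign of each edge crossed. A change of sign happens inside a tile. We call it a \textbf{reversal} if the walk runs along a boundary edge of that tile between the two crossings. A corner that lies in a single tile gives a reversal, unless this tile is all of $\Omega$. Let $\rho$ be the number of reversals, and let $\kappa(v)$ be the number of sign changes among the interior edges around a vertex $v$.

\begin{lemma}\label{lem:index}
If $\Omega$ has more than one tile and all its tiles are triangles, then
\[\rho\le2+\sum_{v\in\partial\Omega}\kappa(v)+\sum_{v\notin\partial\Omega}(\kappa(v)-2).\]
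\end{lemma}

\begin{proof}
Let $n_0,n_1,n_2$ be the numbers of interior vertices, interior edges and tiles, so that $n_0-n_1+n_2=1$. Removing the open interior edges from the boundary of a tile leaves one gap for each such edge. Call a gap extremal if the arrows at its two ends both enter the tile or both leave it.

There are $2n_1$ gaps in total, of which $\rho+\sum_v\kappa(v)$ are extremal. Each tile has $0$ or $2$ non-extremal gaps; let $n'$ be the number of tiles with none. Then $2n_1=\rho+\sum_v\kappa(v)+2(n_2-n')$. A tile with a reversal has at most two gaps, so it is counted in $n'$, and it has only one reversal. Hence $n'\ge\rho$, and the inequality follows.
\end{proof}

\subsection{Regular diagrams}

\begin{lemma}\label{lem:regular}
A regular triangle diagram is a kite, or has only triangular tiles.
\end{lemma}

\begin{proof}
An edge at a vertex $gA_{st}$ ends at a coset of $A_{sr}$ or $A_{tr}$, for a third generator $r$ which we call its colour. Since tiles have at most five vertices, a tile is a triangle exactly when its two edges at a given vertex have the same colour. So the number of non-triangular tiles around an interior vertex is never exactly $1$.

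\medskip
\textit{A minimal diagram is a kite.} Let $\Omega$ be regular, with a non-triangular tile $P$, and suppose that no smaller triangle diagram inside $\Omega$ has such a tile. Every line cuts off a smaller triangle diagram, and a line ending at a corner cuts $\Omega$ into two of them. So no line ends at a corner, and no line separates two non-triangular tiles. Hence all the vertices of $P$ lie on $\partial\Omega$. Each interior edge of $P$ is then a whole line. It cuts off an \textbf{ear}, which is a triangle diagram with triangular tiles containing one corner of $\Omega$.

In the rest of this step all angles are truncated. If an interior edge of $P$ meets a boundary edge of $P$ at a vertex of label $m$, then the ear has angle at least $\pi-\pi/m\ge\pi/2$ there. By \eqref{eq:GB}, this cannot happen at both ends of the edge. Also, two boundary edges of $P$ can only meet at a corner. So $P$ is a quadrilateral, with either two or three consecutive interior edges.

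Suppose that there are two, meeting at $w$. By \eqref{eq:GB}, each ear has angle at most $\pi/3$ at $w$. So $P$ has angle at least $\pi/3$ at $w$, and as $w$ lies in at least three tiles, its label is $3$. All the inequalities are then equalities. In particular, the other ends of the two edges have label $2$. Each ear has a single tile at both ends of its edge, so it is a single tile. Thus $\Omega$ is a kite.

Suppose that there are three, say $w_1w$, $ww'$ and $w'w_2$. The triangular tile across $ww'$ shows that the types of $w_1w$ and $w'w_2$ are joined in $\Gamma$. Together with the type of $w_1w_2$ they form a triangle, so we may assume that $w_2$ has label at least $3$. The ear on $w'w_2$ then has angle at least $2\pi/3$ at $w_2$, hence at most $\pi/6$ at $w'$. So $w'$ has label at least $6$, and the middle ear has angle at least $2\pi/3$ at $w'$. At $w$, the tile $P$ and the ear on $w_1w$ have angles at most $\pi/3$, so the middle ear has angle at least $\pi/3$. This contradicts \eqref{eq:GB} for the middle ear.

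\medskip
\textit{A kite lies in no larger regular diagram.} If it did, then one of $w,w_1,w_2$ would be an interior vertex. We find a second tile of defect at least $\pi/3$, which makes the total defect exceed $\pi/2$. Note that a non-triangular tile containing $v_1$ or $v_2$ has defect at least $\pi/3$.

Suppose that $w_1$ is interior; the case of $w_2$ is symmetric. We may assume that the tile across $w_1v_1$ is a triangle. The tile across $w_1v_0$ then has edges of colours $t$ and $r'$ at $w_1$. So it is non-triangular and has two labels at least $3$, which gives defect at least $\pi/3$.

Suppose that $w$ is interior. We may assume that the tiles across $wv_1$ and $wv_2$ are triangles. The sixth tile at $w$ then has consecutive edges of types $r,s,t,r'$. It has either the same labels as the quadrilateral of the kite, or five vertices. In both cases its defect is at least $\pi/3$.
\end{proof}

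\subsection{Triangles of standard trees}

Let $\Omega$ be a diagram of $\{a,b,c\}$. By Lemma~\ref{lem:link}(c), a corner of label $m\ge3$ lies either in one tile or in at least $m-1$ tiles. A corner of label $2$ lies in an odd number of tiles. So a corner in more than one tile has truncated angle at least $2\pi/3$. By (A1) and (A2), we have $\kappa(v)=2$ at regular interior vertices and $\kappa(v)=0$ at regular boundary vertices.

\begin{lemma}\label{lem:noexcess}
The diagram $\Omega$ is regular.
\end{lemma}

\begin{proof}
Let $w$ be a vertex that is neither regular nor a corner, with label $m$, lying in $n$ tiles. Its defect is at most $\pi/2$. By Lemma~\ref{lem:link}(a,b), this leaves two possibilities:
\begin{itemize}
\item $w$ is interior, $m\ge4$ and $n=2m+2$;
\item $w$ is on the boundary, and either $m=3$ and $n=4$, or $m\ge4$ and $n=m+2$.
\end{itemize}
In both cases the defect is at least $\pi/3$. By \eqref{eq:GB}, $w$ is therefore the only such vertex, $\Omega$ contains no kite, and each corner lies in a single tile.

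The interior edges at $w$ extend to lines, which we call \textbf{rays}. They are disjoint away from $w$, and they end on the sides, away from the corners. By Lemma~\ref{lem:link}(a,b), some $m$ consecutive rays are crossed with the same sign around $w$.

\medskip
\textit{Suppose that $w$ is interior.} Two rays ending on the same side bound a triangle diagram, whose angle at $w$ is at most $2\pi/3$. As $m\ge4$, each side receives at most $m-1$ rays. So any two sides together receive at least $m+3$ rays.

For each corner, we can thus choose two rays at angle $\pi$ that cut off a regular triangle diagram containing this corner. These diagrams, together with those between consecutive rays ending on the same side, cover $\Omega$. By Lemma~\ref{lem:regular} all the tiles are triangles, and Lemma~\ref{lem:index} gives $\rho\le\kappa(w)$.

On the other hand, the walk round $\Omega$ crosses the rays in the same order and with the same signs as a circle round $w$. This accounts for $\kappa(w)$ reversals. Among the $m$ consecutive rays of equal sign, two neighbours end on different sides, and the corner between them gives one more reversal. This is a contradiction.

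\medskip
\textit{Suppose that $w$ lies on a side $v_1v_2$,} and let $v_0$ be the third corner. Number the rays $1,\dots,n-1$, starting from $v_1$. A ray numbered $i\ge m$ makes an angle at least $\pi$ with $wv_1$, so it ends on $v_2v_0$. In the same way, a ray numbered $i\le n-m$ ends on $v_1v_0$.

The ray numbered $m$ cuts $\Omega$ into two regular triangle diagrams. So all the tiles are triangles, and Lemma~\ref{lem:index} gives $\rho\le\kappa(w)+2$.

After passing $w$, the walk crosses the rays again, in the reverse order and with the opposite signs. This accounts for $\kappa(w)+2$ reversals. The first and the last of any $m$ consecutive rays end on different sides. So $v_0$ lies between two neighbouring rays of equal sign, and it gives one more reversal. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:triangle}]
By Lemmas~\ref{lem:regular} and~\ref{lem:noexcess}, we may assume that $\Omega$ is regular and consists of several triangular tiles. By \eqref{eq:GB}, a corner in more than one tile has label $3$ and lies in exactly two tiles. So $\kappa$ vanishes at all the corners, and Lemma~\ref{lem:index} gives $\rho\le2$. Hence some corner $v_0$ does lie in two tiles.

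By \eqref{eq:GB} again, the other corners $v_1,v_2$ lie in single tiles and have labels at least $6$, and all the defects vanish. So the tiles come from a $(3,k,2)$-triangle. The corners $v_1$ and $v_2$ give the only reversals.

Let $w$ be the other end of the interior edge at $v_0$. Its label is $2$ or $k$. In the latter case $k=6$, because $w$ has defect $0$, and $\Omega$ is then a Euclidean isosceles triangle.

Suppose that $w$ is interior. The line through $w$ perpendicular to $v_0w$ ends on $v_0v_1$ and on $v_0v_2$. Indeed, for label $2$ it consists of edges of the two tiles at $v_0$, and for label $6$ it is parallel to $v_1v_2$. Its two ends are crossed with opposite signs, which gives a third reversal.

So $w$ lies on $v_1v_2$, and we have (T2) or (T4). In case (T4), conjugate so that the two tiles at $v_0$ lie in $K$ and $tK$, using Lemma~\ref{lem:link}(c). By (A2), the first tile at $w$ lies in $r^{-1}t^{-1}K$. The three reflections are then $s$, $e$ and $u$.
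\end{proof}

\subsection{Families of standard trees}

\begin{proposition}\label{prop:clique}
Let $R$ be a set of pairwise adjacent reflections with no common fixed point. Then $R$ is conjugate to a subset of $S$, to a subset of a set $\{s,t,e,r,r'\}$ as in Theorem~\ref{thm:main}(2), or to a set $\{s,e,u\}$ as in Theorem~\ref{thm:main}(5).
\end{proposition}

\begin{proof}
Call a triple in $R$ \textbf{degenerate} if it has a common fixed point. Not all triples are degenerate. By Proposition~\ref{prop:triangle}, the labels read along the sides of the other triples are as follows, where $k,k'\ge6$ and $n\ge3$.
\begin{center}
\begin{tabular}{c|l}
(T1) & three sides with one edge each\\
(T2) & $(3,k)$, \ $(3,k)$, \ $(k,2,k)$\\
(T3) & $(k,3,k')$, \ $(k,2,n)$, \ $(k',2,n)$\\
(T4) & $(3,2,3,6)$, \ $(3,2,3,6)$, \ $(6,2,6,2,6)$
\end{tabular}
\end{center}
We will use the following observation. Suppose that a corner $v_{ac}$ has label at least $3$ and lies in a single tile. Then the chamber of this tile is determined by $a$ and by the direction of the side in $T_c$, because $L\to\F$ is a covering.

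\medskip
\textit{Case 1: some triple $\{a,b,c\}$ has shape (T4).} Let its longest side lie in $T_c$, with midpoint $w$. Suppose that $R$ has a fourth element $d$. After exchanging $a$ and $b$, the geodesic $[v_{ca},v_{cd}]$ contains $w$. Its labels start with $6,2,6$. So either $v_{cd}=w$, or it is the longest side of a diagram of shape (T4).

The diagrams of $\{a,b,c\}$ and $\{a,d,c\}$ have the same chamber at $v_{ca}$. They also have the same next chamber, since the link at a vertex of label $2$ is complete bipartite. If the second diagram has shape (T4), the arrows along the longest side then determine the remaining chambers at $w$, and we get $d=b$.

So $v_{cd}=w$, and $d$ fixes the first of the five interior edges at $w$ in the diagram of $\{a,b,c\}$. By symmetry it also fixes the last. But these edges project to distinct vertices of a hexagon of $\F$. Hence $R=\{a,b,c\}$.

\medskip
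\textit{Case 2: no triple has shape (T4), and some triple has shape (T2) or (T3).} Then there is $c\in R$ such that a side contained in $T_c$ has a midpoint $w$ of label $2$. Let $c'$ be the other reflection fixing $w$. For $a\in R\setminus\{c,c'\}$, let $d_a$ be the direction at $w$ towards $v_{ca}$.

If $d_a\ne d_b$, then $\{a,b,c\}$ has shape (T2) or (T3). Its two tiles at $w$ are the tiles at the corners $v_{ca}$ and $v_{cb}$. Their common edge ends at a vertex of label $3$, so it has weight $1$ by Lemma~\ref{lem:link}(a,c). Thus $d_b=c'^{\pm1}d_a$, and exactly two directions occur.

By the observation, the first chamber depends only on $a$ and the second only on $b$. They differ by $c'^{\pm1}$, with a sign fixed by the two directions. So neither depends on the pair $(a,b)$. After conjugating, they are $K$ and $s^{-1}K$, with $c=r$, $c'=s$ and $m_{sr}=2$. Hence
\[R\setminus\{r,s\}=S_1\cup s^{-1}S_2s\]
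for non-empty sets $S_1,S_2\subset S$ of vertices joined to both $r$ and $s$.

For $t_1\in S_1$ and $t_2\in S_2$, the two possible shapes give the following alternative. Either $t_1=t_2$ and $m_{st_1}=3$, or $m_{t_1t_2}=2$ and exactly one of $m_{st_1},m_{st_2}$ equals $3$. So $S_1\cup S_2$ spans a complete subgraph which is connected by edges labelled $2$. Such edges are disjoint. Therefore $S_1\cup S_2$ is $\{t\}$ or $\{t,r'\}$, with $m_{st}=3$, $m_{tr'}=2$ and $r'\notin S_1\cap S_2$.

If $r'\notin S_2$, then $R\subset\{s,t,e,r,r'\}$, since $s^{-1}ts=e$. Otherwise $sRs^{-1}\subset\{s,t,sts^{-1},r,r'\}$. This set has the same form after exchanging $s$ with $t$ and $r$ with $r'$.

\medskip
\textit{Case 3: every non-degenerate triple has shape (T1).} Suppose that $\{a,b,c\}$ fixes a vertex $v$, and choose $d\in R$ not fixing $v$. The directions at $v$ towards $v_{ad}$, $v_{bd}$ and $v_{cd}$ are pairwise joined by edges of the link. This is impossible, as the link is bipartite. So no triple is degenerate.

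For $a\in R$, the vertices $v_{ab}$ are then pairwise at simplicial distance $2$ in $T_a$. So they have a common neighbour $p_a$, of type $1$. The chamber of a triple $\{a,b,c\}$ contains $p_a$ and $p_b$, and two distinct type $1$ vertices lie in at most one chamber. Hence all the triples have the same chamber $gK$, and $R\subset gSg^{-1}$.
\end{proof}

\section{The classification of homomorphisms}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=f(V(\Lambda))\setminus\{1\}$. Since $\Lambda$ is complete, the elements of $X$ are pairwise linked. By Proposition~\ref{prop:image}, we may assume that they are powers of the reflections in a pairwise adjacent set $R$. The set $R$ has no common fixed point, because $f$ is non-elementary. So it is one of the sets in Proposition~\ref{prop:clique}, and $|R|\ge3$.

In each of these sets the commuting pairs are disjoint. So the graph of non-commuting pairs in $R$ is connected. By Lemma~\ref{lem:powers}, all the exponents have the same sign $\varepsilon$ and absolute value at most $3$. Moreover, a reflection $a$ has exponent $\varepsilon$ as soon as $m_{ab}\ge4$ for some $b\in R$. This gives (1), (2), or the last set of (5).

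The converse is the definition of $A_\Lambda$, so it remains to compute $\mu$. We have
\[\{e,r\}=s^{-1}\{t,r\}s,\qquad\{e,r'\}=t\{s,r'\}t^{-1},\qquad\{s,u\}=(tr)^{-1}\{e,r\}(tr).\]
We also have $\{s,e\}=s^{-1}\{s,t\}s$ and $\{t,e\}=t\{t,s\}t^{-1}$. Finally, with $h=trts$, the braid relations give
\begin{equation}\label{eq:conj}
(e,u,y_3)=h\,(t,r,y_1)\,h^{-1}.
\end{equation}
So the first list of values follows from Lemma~\ref{lem:powers}. The remaining elements were identified in Section~\ref{sec:image} as translations of uniform flats, with coordinates in $\{0,-1\}^2$. A translation commutes with the reflection of a simple line when the corresponding coordinate is $0$. When that coordinate is $-1$, Lemma~\ref{lem:partner} gives $\mu=4$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:large}]
There are finitely many sets $Z$, and each is finite. The cases (2), (4) and (5) need a label $2$. If there is no label $3$ and no $(4,4,2)$-triangle, then only (1) occurs. Each element of $R$ then has a label at least $4$ with another one, so all the exponents equal $\varepsilon$.
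\end{proof}

\section{The Hopf and co-Hopf properties}\label{sec:hopf}

Let $A_\Gamma$ be free-of-infinity of rank at least $3$. It has two edges with labels at least $3$. The centres of the corresponding dihedral subgroups fix different single vertices, so no non-trivial elements of them commute. On the other hand, inside a dihedral Artin group, the centre of every non-abelian subgroup is central. So $A_\Gamma$ is not abelian and does not embed in a dihedral Artin group. Theorem~\ref{thm:main} therefore applies to the maps in Corollaries~\ref{cor:rank} and~\ref{cor:hopf}.

For such a map, put $X=\iota(V(\Lambda))\setminus\{1\}$. Let $n(X)$ be the size of $X$ when the powers of each reflection are counted only once. In case (1), let $U\subset S$ be the set of generators having a power in $X$. In the other cases, let $U$ consist of $s,t,r$, together with $r'$ if it has a power in $X$. The image of $f$ is conjugate into $A_U$.

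\begin{lemma}\label{lem:count}
If $f$ is injective, then $|V(\Lambda)|=n(X)\le|U|$. If $f$ is surjective, then $U=S$ and $|V(\Lambda)|\ge n(X)\ge|U|$.
\end{lemma}

\begin{proof}
Let $f$ be injective. By \cite{vdL}, no $\iota(v)$ has a non-zero power in the subgroup generated by the other $\iota(w)$. So $|V(\Lambda)|=n(X)$, and the cases (1), (3) and (4) are clear.

In (2), suppose that $s$, $t$ and $e$ all have powers in $X$. Two of these powers have exponent $1$, so they generate $A_{st}$, which contains the third. This is excluded.

In (5) we must exclude $|X|\ge4$. The set $\{t,r,y_1\}$ generates $A_U$, and by \eqref{eq:conj} so does $\{e,u,y_3\}$. The set $X$ cannot contain all of $y_1,y_2,y_1y_2$. The only remaining possibility is $X=\{t,r,y_2,y_1y_2\}$, which is excluded by the relation $(y_1y_2t)^2=y_2^3$.

Let $f$ be surjective. Then $U=S$, and (1) is clear. By Lemma~\ref{lem:pair} we have $n(X)\ge3$, since $f$ is non-elementary. This leaves (2) with $|U|=4$. Here three reflections cannot generate $A_\Gamma$. Indeed, their images in the Coxeter group act trivially on the quotient of the standard $4$-dimensional representation by the span of three roots, and the whole Coxeter group does not.
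\end{proof}

Corollary~\ref{cor:rank} follows at once.

\begin{proof}[Proof of Corollary~\ref{cor:hopf}]
Let $f$ be an injective or surjective endomorphism. After composing with a conjugation and the global inversion, we may assume that $f=\iota$ on $S$. By Lemma~\ref{lem:count}, $U=S$, the map $\iota$ is a bijection from $S$ to $X$, and no two elements of $X$ are powers of one reflection. Each value $\mu(\iota(a),\iota(b))$ divides $m_{ab}$. In particular, $X$ has at least as many commuting pairs as $S$.

In (1) we have $\iota(a)=\phi(a)^{p_a}$ for a permutation $\phi$ of $S$, and
\[m_{ab}\ge\mu(\iota(a),\iota(b))\ge m_{\phi(a)\phi(b)}.\]
Summing over all edges shows that these are equalities. So $\phi$ preserves labels, and $p_a=p_b=1$ whenever $m_{ab}\ge3$. Every vertex lies on such an edge, so $f$ is a graph automorphism.

In (2), the only commuting pairs of reflections are $\{s,r\}$ and $\{t,r'\}$. So the reflections underlying $X$ form the set $\{s,t,r,r'\}$, $\{s,t,r\}$ or $\{s,e,r\}=s^{-1}\{s,t,r\}s$. Up to conjugation we are back in (1).

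In (3) and (5), no label is divisible by $4$, so $X$ contains only reflections. Then $X$ is $\{t,e,r\}$ or $\{s,e,u\}$, and it has no commuting pair. This is impossible.

In (4), the commuting pair $\{s,r\}$ is sent to $\{s,y\}$. Up to a graph automorphism, $f$ fixes $s$ and $t$ and sends $r$ to $(tstr)^{-1}$. Its square is the conjugation by $tsts$, so $f$ is an automorphism.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{BM} R.~Bell and D.~Margalit, Injections of Artin groups, \emph{Comment. Math. Helv.} 82 (2007).
\bibitem{Bes} M.~Bestvina, Non-positively curved aspects of Artin groups of finite type, \emph{Geom. Topol.} 3 (1999).
\bibitem{BMV} M.~Blufstein, A.~Martin and N.~Vaskou, Homomorphisms between XL-type Artin groups, arXiv:2410.19091.
\bibitem{BH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.
\bibitem{CC} R.~Charney and J.~Crisp, Automorphism groups of some affine and finite type Artin groups, \emph{Math. Res. Lett.} 12 (2005).
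\bibitem{CD} R.~Charney and M.~Davis, The $K(\pi,1)$-problem for hyperplane complements associated to infinite reflection groups, \emph{J. Amer. Math. Soc.} 8 (1995).
\bibitem{Crisp} J.~Crisp, Automorphisms and abstract commensurators of 2-dimensional Artin groups, \emph{Geom. Topol.} 9 (2005).
\bibitem{Glass} L.~Glass, A combinatorial analog of the Poincar\'e index theorem, \emph{J. Combin. Theory Ser. B} 15 (1973).
\bibitem{HOV} J.~Huang, D.~Osajda and N.~Vaskou, Rigidity and classification results for large-type Artin groups, arXiv:2407.19940.
\bibitem{vdL} H.~van der Lek, \emph{The homotopy type of complex hyperplane complements}, PhD thesis, Nijmegen, 1983.
\bibitem{Lus} G.~Lusztig, Affine Hecke algebras and their graded version, \emph{J. Amer. Math. Soc.} 2 (1989).
\bibitem{MS} G.~Mangioni and A.~Sisto, Short hierarchically hyperbolic groups II: quotients and the Hopf property for Artin groups, arXiv:2412.04364.
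\bibitem{MPab} A.~Martin and P.~Przytycki, Abelian subgroups of two-dimensional Artin groups, arXiv:2007.08288.
\bibitem{MPac} A.~Martin and P.~Przytycki, Acylindrical actions for two-dimensional Artin groups of hyperbolic type, arXiv:1906.03154.
\bibitem{PS} L.~Paris and I.~Soroko, Endomorphisms of Artin groups of type $\tilde A_n$, arXiv:2406.02484.
\bibitem{Sar} G.~Sartori, Isomorphism invariance of the girth of Artin groups, arXiv:2601.05078.
\bibitem{VasAut} N.~Vaskou, Automorphisms of large-type free-of-infinity Artin groups, arXiv:2304.06666.
\bibitem{VasIso} N.~Vaskou, The isomorphism problem for large-type Artin groups, arXiv:2201.08329.
\end{thebibliography}

\end{document}
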